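\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zpbar}{\overline{\Z}_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rbar}{\bar r}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\Mbar}{\overline{M}{}}
\newcommand{\Nbar}{\overline{N}{}}
\newcommand{\Hbar}{\overline{H}{}}
\newcommand{\Xbar}{\overline{X}{}}
\newcommand{\Ybar}{\overline{Y}{}}
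\newcommand{\bN}{\mathbf{N}}
\newcommand{\Wconj}{W^{\mathrm{BDJ}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[The Buzzard--Diamond--Jarvis conjecture via Wach modules]
{The Buzzard--Diamond--Jarvis conjecture for unitary groups via Wach modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gee, Liu and Savitt on the weight
part of Serre's conjecture for rank two unitary groups at an odd unramified
prime $p$. The main point is to construct a reducible crystalline lift of a
given mod $p$ representation. We do this by lifting a mod $p$ Wach module,
which comes down to the surjectivity of one explicit linear map. No
structure theorem for Frobenius and no counting of extensions is needed.
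\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$. Once a mod $p$ Galois representation $\rbar$ is known
to be modular, one can ask in which weights it is modular, and the weight
part of Serre's conjecture gives an answer in terms of the restrictions of
$\rbar$ to decomposition groups above $p$. For two-dimensional
representations over fields unramified at $p$, the answer was formulated by
Buzzard, Diamond and Jarvis \cite{BDJ}. The purpose of this paper is to give
a simpler proof of the following theorem of Gee, Liu and Savitt
\cite[Thm.~2.13]{GLS14}.

\begin{ithm}[Theorem~\ref{thm:global}]\label{ithm:global}
Let $F$ be an imaginary CM field in which $p$ is unramified, and let $F^+$ be
its maximal totally real subfield. Assume that $[F^+:\Q]$ is even, that no
finite place of $F^+$ ramifies in $F$, and that the places of $F^+$ above $p$
split in $F$. Let $\rbar\colon G_F\to\GL_2(\Fpbar)$ be irreducible and
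modular, with split ramification and with $\rbar(G_{F(\zeta_p)})$ adequate.
Then the set of Serre weights in which $\rbar$ is modular is $\Wconj(\rbar)$.
\end{ithm}

The terminology is explained in Section~\ref{sec:weights}. Barnet-Lamb, Gee
and Geraghty \cite{BLGG13} showed that every weight in $\Wconj(\rbar)$
occurs, and that any weight which occurs gives rise to local crystalline
lifts of $\rbar$. The problem solved in \cite{GLS14} is the remaining, local,
one: to show that a weight for which such lifts exist is in $\Wconj(\rbar)$.
Its essential case is the following.

\begin{ithm}[Theorem~\ref{thm:reducible}]\label{ithm:local}
Let $K/\Qp$ be finite and unramified, and let
$\rho\colon G_K\to\GL_2(\Zpbar)$ be crystalline. Assume that $\rhobar$ is
reducible, and that at each embedding of $K$ the two Hodge--Tate weights of
$\rho$ differ by an integer in $[1,p]$. Then $\rhobar$ has an upper
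triangular crystalline lift with the same labeled Hodge--Tate weights
as~$\rho$.
\end{ithm}

\subsection*{Remarks on related papers.}
The proof of Theorem~\ref{ithm:local} in \cite{GLS14} has two halves. The
first is a structure theorem for the Frobenius of a crystalline Kisin module
with weights in $[0,p]$, obtained from estimates on the monodromy operator.
The second puts extensions of rank one Kisin modules into normal form, shows
that they usually carry at most one suitable $\hat G$-action, moves each of
them to a maximal model, and compares the number of such models with the size
of a space of crystalline extension classes. This strategy was carried over
to ramified fields in \cite{GLS15} and to $p=2$ in \cite{Wang}; we do not
treat those cases.

The first half is now understood much more conceptually. The results on the
integral Hodge filtration behind it have been generalised by Liu \cite{Liu},
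Gao--Liu \cite{GL} and Pham \cite{Pham}, following work of Gee and Kisin, and
Bhatt--Gee--Kisin \cite{BGK} deduce the structure theorem from a
$\mu_p$-equivariance property proved by prismatic methods. To reach
Theorem~\ref{ithm:local} from there one must still deal with extension
classes. Bartlett \cite{Bar18,Bar19} constructs crystalline lifts in any
dimension, under additional hypotheses on the residual representation,
starting from the structure theorem and from computations of the dimensions
of extension groups.

The work closest to ours is that of Chang and Diamond \cite{CD}. Guided by
Wach modules, they define \emph{bounded} extensions of rank one mod $p$
$(\varphi,\Gamma)$-modules, compute them explicitly, and relate them to
reducible crystalline lifts when the characters are generic or $[K:\Qp]=2$.
The extensions in Section~\ref{sec:extensions} are of the same kind. Our
observation is that they can be lifted, for any unramified $K$, without being
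computed.

\subsection*{Discussion of our approach to proving
Theorem~\ref{ithm:local}.}
Let $N$ be the Wach module of a suitable twist of $\rho$. Its reduction
$\Nbar$ is an extension of two modules of rank one, and we lift this
extension to characteristic zero. After descending to the
$\mathbb{F}_p^\times$-invariants of the usual coefficient ring, the action of
a generator $\gamma$ of $1+p\Zp$ gives an operator $\nabla$ satisfying
\[
\nabla\varphi=(\text{unit})\cdot q^{p-1}\varphi\nabla .
\]
We use this identity twice. First, it shows that $\nabla$ is singular on
$N/qN$, and this determines the possible weights of the two rank one pieces
of $\Nbar$ (Proposition~\ref{prop:degrees}). That one-paragraph argument
takes the place of the structure theorem. Second, it shows that the linear
map $\partial$ whose kernel parametrises extensions takes values in a certain
lattice $Y$. The eigenvalues of $\nabla$ then show that $\partial$ maps onto
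$Y$ (Lemma~\ref{lem:surjective}), so that every mod $p$ extension lifts. This
takes the place of the normal forms, the $\hat G$-actions, the maximal models
and the counting. As in \cite{GLS14}, one ordinary case is left over, and is
handled by Galois cohomology.

Several of the ingredients are borrowed. The invariant subring comes from
Fontaine and Wach \cite{Fon,Wach}. The action of $\Gamma$ on $N/qN$ was
related to Hodge--Tate weights by Berger \cite{Ber}, and $\nabla$ modulo $q$
is a form of the Sen operator of Bhatt--Lurie \cite{BL}. The idea of
constraining a reduction by the eigenvalues of a Sen operator modulo $p$
appears in the work of Gee--Kisin and in \cite{GL,Pham}. The map $\partial$
is an integral version of a differential in Herr's complex \cite{Herr}; a
related complex of Wach modules is used in \cite{Abh} to compute $H^1_f$.

No result of \cite{GLS14} or of its successors is used. The local argument
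quotes the classification of crystalline lattices by Wach modules
(Theorem~\ref{thm:berger}), which holds for all weights and dimensions, and
standard facts on characters and local Galois cohomology. The passage to
Theorem~\ref{ithm:global} quotes the same two results of \cite{BLGG13} as the
original proof.

\subsection*{Outline of the paper.}
Section~\ref{sec:weights} reduces Theorem~\ref{ithm:global} to a local
statement. Section~\ref{sec:wach} sets up Wach modules and the operator
$\nabla$. Modules of rank one are treated in Section~\ref{sec:rankone} and
their extensions in Section~\ref{sec:extensions}. We prove
Theorem~\ref{ithm:local} in Section~\ref{sec:reducible}, and in
Section~\ref{sec:irreducible} a divisibility argument gives the irreducible
case.

\subsection{Notation and conventions}

\subsubsection{Galois theory}
Throughout, $p>2$ and $K/\Qp$ is unramified of degree $f$, with residue field
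$k$, absolute Galois group $G_K$ and inertia group $I_K$. Its unramified
quadratic extension is $K_2$, with residue field $k_2$. All representations
are continuous, and $\varepsilon$ is the cyclotomic character. We identify
embeddings $K\to\Qpbar$ with embeddings $k\to\Fpbar$, and label them
$\kappa_i$ ($i\in\Z/f\Z$) so that $\kappa_{i+1}^p=\kappa_i$ on $k$. For
$\sigma\colon k\to\Fpbar$, the fundamental character $\omega_\sigma$ is the
composite of $\sigma$ with the map $I_K\to\cO_K^\times\to k^\times$ of local
class field theory, in which uniformisers match geometric Frobenius elements.

The coefficient field $E\subset\Qpbar$ is a finite extension of $\Qp$
containing the $\kappa_i(K)$. It has integers $\cO$, uniformiser $\varpi$ and
residue field $k_E$. A bar denotes reduction modulo $\varpi$.

\subsubsection{Hodge--Tate weights}
We write $\HT_\kappa(V)$ for the multiset of negatives of the jumps of the
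filtration on the $\kappa$-component of $D_{\mathrm{cris}}(V)$, so that
$\HT_\kappa(\varepsilon)=\{1\}$. For any integers $h_\kappa$ there is a
crystalline character $\psi$ with $\HT_\kappa(\psi)=\{h_\kappa\}$ for all
$\kappa$. It is unique up to unramified twist, and
\begin{equation}\label{eq:characters}
\overline\psi|_{I_K}=\prod_\kappa\omega_\kappa^{h_\kappa};
\end{equation}
see \cite[App.~B]{Con} or \cite[Lem.~6.2]{GS}.

\section{Serre weight conjectures}\label{sec:weights}

The definitions in this section are those of \cite{BDJ,BLGG13}, normalised as
in \cite[\S2]{GLS14}.

\subsection{Local definitions}
A \emph{Serre weight} for $K$ is a tuple of integers
$a=(a_{\sigma,1},a_{\sigma,2})_{\sigma\colon k\to\Fpbar}$ with
$0\le a_{\sigma,1}-a_{\sigma,2}\le p-1$. It stands for the irreducible
representation of $\GL_2(k)$ of highest weight $a$. A two-dimensional
crystalline representation has \emph{Hodge type $a$} if its
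$\sigma$-labeled Hodge--Tate weights are $\{a_{\sigma,1}+1,a_{\sigma,2}\}$
for every $\sigma$. A subset $J\subset\Hom(k_2,\Fpbar)$ is \emph{balanced} if
restriction to $k$ maps it bijectively to $\Hom(k,\Fpbar)$.

\begin{defn}\label{defn:W}
Let $\rhobar\colon G_K\to\GL_2(\Fpbar)$. If $\rhobar$ is reducible,
$\Wconj(\rhobar)$ is the set of Serre weights $a$ for which $\rhobar$ has an
upper triangular crystalline lift of Hodge type $a$. If $\rhobar$ is
irreducible, it is the set of $a$ for which
$\rhobar|_{I_K}\simeq\chi\oplus\chi^{p^f}$, where
\[
\chi=\prod_{\sigma\in J}\omega_\sigma^{a_{\sigma|_k,1}+1}
     \prod_{\sigma\notin J}\omega_\sigma^{a_{\sigma|_k,2}}
\]
for some balanced $J\subset\Hom(k_2,\Fpbar)$.
\end{defn}

\subsection{Global definitions}
Let $F$ be as in Theorem~\ref{ithm:global}, with complex conjugation $c$. A
\emph{Serre weight} for $F$ is a collection $a=(a_w)_{w\mid p}$ of Serre
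weights for the fields $F_w$ such that $a_{\sigma,1}+a_{\sigma c,2}=0$ for
all $\sigma$. For $\rbar\colon G_F\to\GL_2(\Fpbar)$, the set $\Wconj(\rbar)$
consists of those $a$ with $a_w\in\Wconj(\rbar|_{G_{F_w}})$ for all
$w\mid p$. We call $\rbar$ \emph{modular (of weight $a$)} if $\rbar^\vee$ is
so in the sense of \cite[Def.~2.1.9]{BLGG13}, which concerns automorphic
forms on a definite unitary group; the dual accounts for our sign convention.
\emph{Split ramification} means that $\rbar$ is unramified at the finite
places that are not split over $F^+$. For \emph{adequacy}, see
\cite[App.~A]{BLGG13}. These notions enter only through the next theorem.

\begin{thm}[{\cite[Cor.~4.1.8, Thm.~5.1.3]{BLGG13}}]\label{thm:blgg}
Let $F$ be as in Theorem~\ref{ithm:global}, let $\rbar$ be irreducible and
modular with split ramification, and let $a$ be a Serre weight.
\begin{enumerate}
\item If $\rbar$ is modular of weight $a$, then $\rbar|_{G_{F_w}}$ has a
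crystalline lift of Hodge type $a_w$ for every $w\mid p$.
\item If $\rbar(G_{F(\zeta_p)})$ is adequate and $a\in\Wconj(\rbar)$, then
$\rbar$ is modular of weight~$a$.
\end{enumerate}
\end{thm}

The rest of the paper proves the following local result, which is
\cite[Thm.~2.12]{GLS14}. It is the combination of
Theorems~\ref{thm:reducible} and~\ref{thm:irreducible}.

\begin{thm}\label{thm:local}
Let $a$ be a Serre weight for $K$. If $\rhobar\colon G_K\to\GL_2(\Fpbar)$ has
a crystalline lift of Hodge type $a$, then $a\in\Wconj(\rhobar)$.
\end{thm}

\begin{thm}\label{thm:global}
Under the hypotheses of Theorem~\ref{ithm:global}, a Serre weight $a$ lies in
$\Wconj(\rbar)$ exactly when $\rbar$ is modular of weight $a$.
\end{thm}

\begin{proof}
One implication is Theorem~\ref{thm:blgg}(2). For the other, which does not
need adequacy, apply Theorem~\ref{thm:local} to the lifts given by
Theorem~\ref{thm:blgg}(1).
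\end{proof}

\section{Wach modules with coefficients}\label{sec:wach}

\subsection{The coefficient ring}
Identify $\Gamma=\Gal(K(\mu_{p^\infty})/K)$ with $\Zp^\times$ by
$\varepsilon$. Then $\Gamma=\Delta\times\gamma^{\Zp}$, where $\Delta$ has
order $p-1$ and $\varepsilon(\gamma)=1+p$. The ring $\cO[[\pi]]$ has
commuting $\cO$-linear actions of $\varphi$ and $\Gamma$, given by
$\varphi(\pi)=(1+\pi)^p-1$ and $g(\pi)=(1+\pi)^{\varepsilon(g)}-1$. Put
\[
t=\sum_{\delta\in\Delta}\delta(\pi),\qquad q=t+p,\qquad R=\cO[[t]],\qquad
\Rbar=k_E[[t]].
\]
Thus $q=t$ in $\Rbar$, and $R/qR=\cO$. (Our $t$ is not the period
$\log(1+\pi)$.)

\begin{lem}\label{lem:ring}
\begin{enumerate}
\item Up to units of $\cO[[\pi]]$, the element $t$ equals $\pi^{p-1}$ and $q$
equals $\varphi(\pi)/\pi$. Moreover $\cO[[\pi]]^\Delta=R$.
\item There are $u,v\in R^\times$ with $\gamma(t)=t+utq$ and
$\varphi(ut)=vq^{p-1}\cdot ut$.
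\end{enumerate}
\end{lem}

\begin{proof}
(1) The series $t$ has coefficients in $\Zp$, and
\[
t=\sum_{n\ge1}\Bigl(\sum_{\delta}\varepsilon(\delta)^n\Bigr)
\frac{\log(1+\pi)^n}{n!}=\frac{\pi^{p-1}}{(p-2)!}+\cdots.
\]
The series $q=1+\sum_\delta(1+\pi)^{\varepsilon(\delta)}$ vanishes at
$\pi=\zeta_p-1$, so it is divisible by the Eisenstein polynomial
$\varphi(\pi)/\pi$. Both have constant term $p$, so the quotient is a unit.
The lowest term of a $\Delta$-invariant series has degree divisible by $p-1$,
and subtracting multiples of successive powers of $t$ shows that the series
lies in $R$.

(2) By (1), $\gamma$ preserves the ideals $tR$ and $qR$. So
$\gamma(t)-t=\gamma(q)-q$ is divisible by the two distinct primes $t$ and
$q$, and equals $utq$ for some $u\in R$. The constant term of $\gamma(t)/t$
is $(1+p)^{p-1}=1+u(0)p$, so $u$ is a unit. Finally, by (1) the invariant
element $\varphi(ut)/ut$ is a unit times $q^{p-1}$.
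\end{proof}

In particular $\gamma(q)=q(1+ut)$, and $\gamma(b)\equiv b\pmod{tq}$ for all
$b\in R$.

\subsection{Wach modules and crystalline representations}
Let $\mathbf{A}_K$ be the $p$-adic completion of $\cO_K[[\pi]][1/\pi]$, with
$\varphi$ acting on $\cO_K$ by Frobenius. Part (1) of the next theorem is due
to Fontaine \cite{Fon}. Part (2), which builds on work of Wach and Colmez, is
\cite[Prop.~III.4.2, Thm.~III.4.4]{Ber}. Both are stated with coefficients in
\cite[\S\S2.3--2.4]{CD}.

\begin{thm}\label{thm:berger}
\begin{enumerate}
\item There is an exact, rank-preserving tensor equivalence $\mathbf{D}$ from
representations of $G_K$ on finitely generated $\cO$-modules to \'etale
$(\varphi,\Gamma)$-modules over $\mathbf{A}_K\otimes_{\Zp}\cO$.
\item Let $T$ be such a representation, free over $\cO$. Then $T[1/p]$ is
crystalline with Hodge--Tate weights $\le0$ if and only if
$\mathbf{D}(T)=\mathbf{A}_K\otimes_{\cO_K[[\pi]]}\bN$ for a
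$(\varphi,\Gamma)$-stable finite free $\cO_K[[\pi]]\otimes_{\Zp}\cO$-submodule
$\bN$ such that $\Gamma$ acts trivially on $\bN/\pi\bN$ and
$\bN/\varphi^*\bN$ is killed by a power of $q$. In that case
$D_{\mathrm{cris}}(T[1/p])\simeq(\bN/\pi\bN)[1/p]$ as
$K\otimes_{\Qp}E$-modules, and $\Fil^j$ is the image of
$\{x\in\bN[1/p]:\varphi(x)\in q^j\bN[1/p]\}$.
\end{enumerate}
\end{thm}

We work with the $\Delta$-invariants of $\bN$, one embedding at a time, and
reserve the name Wach module for the resulting objects.

\begin{defn}\label{defn:wach}
Let $A$ be $R$ or $\Rbar$. A \emph{Wach module} of rank $d$ over $A$ is a sum
$N=\bigoplus_{i\in\Z/f\Z}N_i$ of free $A$-modules of rank $d$, with commuting
semilinear maps $\varphi\colon N_{i-1}\to N_i[1/q]$ and
$\gamma\colon N_i\to N_i$, such that
\begin{itemize}
\item $(\gamma-1)N\subset tN$, and
\item the determinant of $\varphi\colon N_{i-1}\to N_i[1/q]$ lies in
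$q^{\deg_iN}A^\times$ for an integer $\deg_iN$.
\end{itemize}
We call $N$ \emph{effective} if $\varphi(N)\subset N$.
\end{defn}

Let $N$ be effective and let $\mathfrak m=(\varpi,t)$. Since $\gamma$ is
trivial on each finite group $\mathfrak m^nN/\mathfrak m^{n+1}N$, it
generates a continuous action of $\gamma^{\Zp}$. Put
$N^+=\cO[[\pi]]\otimes_RN$, let $\Delta$ act on the first factor, and let
$\cO_K$ act on $N_{i-1}^+$ through $\kappa_i$. Then
$\mathbf{A}_K\otimes_{\cO_K[[\pi]]}N^+$ is an \'etale
$(\varphi,\Gamma)$-module. We write $T(N)$ for the corresponding
representation of $G_K$. By Theorem~\ref{thm:berger}(1), the functor $T$
preserves short exact sequences, determinants, and reduction modulo $\varpi$.

\begin{cor}\label{cor:dictionary}
\begin{enumerate}
\item The representations $T(N)$, for $N$ effective over $R$, are exactly the
$\cO$-lattices in crystalline representations with Hodge--Tate weights
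$\le0$.
\item For such $N$, the $\kappa_i$-labeled Hodge--Tate weights of $T(N)$ have
sum $-\deg_iN$. If one of them is $0$, then
$\varphi(N_{i-1})\not\subset qN_i$.
\item If $\Nbar$ is effective of rank two over $\Rbar$ and $T(\Nbar)$ is
reducible over $k_E$, then $\Nbar$ is an extension of effective Wach modules
of rank one.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The module $N^+$ satisfies the conditions of
Theorem~\ref{thm:berger}(2). Conversely, given $\bN$, average a basis over
$\Delta$. This does not change it modulo $\pi$, so yields an invariant basis.
Hence $N=\bN^\Delta$ has free components over $R$, and $N^+=\bN$. We have
$(\gamma-1)N\subset N\cap\pi\bN=tN$, and the determinants of $\varphi$ divide
a power of the prime element $q$ of $R$.

(2) The $\kappa_i$-component of $D_{\mathrm{cris}}$ is
$(N^+_{i-1}/\pi)[1/p]$. If $\varphi(N_{i-1})\subset qN_i$, it is equal to its
$\Fil^1$, so $0$ is not a weight. For the sum of the weights we may pass to
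the determinant and assume that $N_{i-1}=Re$. For $b\in\cO[[\pi]][1/p]$ we
have $\varphi(b)\equiv b(0)\pmod q$. So $\varphi(be)$ is always divisible by
$q^{\deg_iN}$, and by no higher power if $b(0)\ne0$. The filtration therefore
jumps at $\deg_iN$.

(3) A stable line in $T(\Nbar)$ gives $\Gamma$-stable lines
$D_i\subset k_E((\pi))\otimes_{\Rbar}\Nbar_i$ with
$\varphi(D_{i-1})\subset D_i$. The extension $k_E((\pi))/k_E((t))$ is Galois
with group $\Delta$, so $D_i$ descends to a line in $\Nbar_i[1/t]$. Thus
$\Mbar_i=D_i\cap\Nbar_i$ is a direct summand of rank one, and $\Mbar$ is
stable under $\varphi$ and $\gamma$. On $\Mbar$ and on $\Nbar/\Mbar$ the map
$\gamma$ is trivial modulo $t$ and each component of $\varphi$ is nonzero.
Over $\Rbar$ this is all that Definition~\ref{defn:wach} requires.
\end{proof}

\subsection{The operator $\nabla$}
For any Wach module $N$ over $A$, define $\cO$-linear maps
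\[
\nabla=\frac{\gamma-1}{ut}\colon N[1/q]\to N[1/q],\qquad
\Phi=vq^{p-1}\varphi\colon N\to N[1/q],
\]
and define $\nabla$ on $A[1/q]$ by the same formula. Then
$\nabla(N)\subset N$, and
\begin{equation}\label{eq:leibniz}
\nabla(bx)=\nabla(b)x+\gamma(b)\nabla(x),\qquad \nabla(A)\subset qA.
\end{equation}
Since $\varphi$ commutes with $\gamma-1=ut\nabla$, Lemma~\ref{lem:ring}(2)
gives
\begin{equation}\label{eq:commute}
\nabla\varphi=\Phi\nabla\quad\text{on }N.
\end{equation}

\section{Wach modules of rank one}\label{sec:rankone}

We first compute $\nabla$ on a rank one module over $\Rbar$ and show that
such modules lift. We then find the degrees of the rank one pieces that can
occur in the situation of Theorem~\ref{ithm:local}.

\begin{lem}\label{lem:eigenvalue}
Let $\Mbar$ be a Wach module of rank one over $\Rbar$, and let $m\in\Z$. Then
$\nabla$ preserves $t^m\Mbar_i$, and acts on $t^m\Mbar_i/t^{m+1}\Mbar_i$ as
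multiplication by $m-\deg_i\Mbar$.
\end{lem}

\begin{proof}
Let $e$ be the image under $\varphi$ of a generator of $\Mbar_{i-1}$, so that
$t^m\Mbar_i=t^n\Rbar e$ with $n=m-\deg_i\Mbar$. By \eqref{eq:commute},
$\nabla e\in t\Rbar e$. In $\Rbar$ we have $\gamma(t)=t(1+ut)$, so
$\nabla(t^n)\equiv nt^n\pmod{t^{n+1}\Rbar}$. Now \eqref{eq:leibniz} gives
$\nabla(bt^ne)\equiv nbt^ne\pmod{t^{n+1}\Rbar e}$ for all $b\in\Rbar$.
\end{proof}

The next lemma is standard; compare \cite[\S3]{CD}.

\begin{lem}\label{lem:liftrankone}
Every Wach module of rank one over $\Rbar$ is the reduction of a Wach module
over $R$ with the same degrees.
\end{lem}

\begin{proof}
Over either ring $A$, a rank one Wach module is given by formulas
$\varphi(e_{i-1})=P_ie_i$ and $\gamma(e_i)=g_ie_i$, where
$P_i\in q^{s_i}A^\times$ and $g_i\in1+tA$ satisfy
\[
g_i=c_i\,\varphi(g_{i-1}),\qquad c_i=P_i/\gamma(P_i)\in 1+tA.
\]
As $\varphi^n(t)\in t\,\mathfrak m^n$, for any choice of the $P_i$ this system
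has exactly one solution in $1+tA$, namely
$g_i=\prod_{n\ge0}\varphi^n(c_{i-n})$. So it suffices to lift each $P_i$ from
$t^{s_i}\Rbar^\times$ to $q^{s_i}R^\times$.
\end{proof}

\begin{prop}\label{prop:degrees}
Let $N$ be an effective Wach module of rank two over $R$ such that $T(N)$ has
$\kappa_i$-labeled Hodge--Tate weights $\{0,-r_i\}$, with $1\le r_i\le p$.
Let $0\to\Mbar\to\Nbar\to\Mbar'\to0$ be an exact sequence with $\Mbar$,
$\Mbar'$ effective of rank one. Then
$\{\deg_i\Mbar,\deg_i\Mbar'\}=\{0,r_i\}$ for every $i$.
\end{prop}

\begin{proof}
Call the two degrees $s$ and $s'$. They are non-negative, and $s+s'=r_i$ by
Corollary~\ref{cor:dictionary}(2). By \eqref{eq:leibniz}, $\nabla$ induces an
endomorphism of the free $\cO$-module $N_i/qN_i$. By \eqref{eq:commute} this
kills the image of $\varphi(N_{i-1})$, which is nonzero by
Corollary~\ref{cor:dictionary}(2). Its determinant is therefore zero. By
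Lemma~\ref{lem:eigenvalue}, its reduction modulo $\varpi$ is triangular with
diagonal entries $-s$ and $-s'$. So $p$ divides $s$ or $s'$, and since
$s+s'\le p$, one of them is zero.
\end{proof}

\section{Extensions of rank one Wach modules}\label{sec:extensions}

This section proves the following lifting statement.

\begin{prop}\label{prop:lift}
Let $M$ and $M'$ be Wach modules of rank one over $R$ with
$\{\deg_iM,\deg_iM'\}=\{0,r_i\}$ and $1\le r_i\le p$ for all $i$. Assume that
$(\deg_iM,\deg_iM')\ne(0,p)$ for at least one $i$. Then every effective Wach
module over $\Rbar$ that is an extension of $\Mbar'$ by $\Mbar$ is the
reduction of an effective Wach module over $R$ that is an extension of $M'$
by $M$.
\end{prop}

\subsection{The equation satisfied by an extension}
Let $H_i=\Hom_R(M'_i,M_i)$. The rules $\gamma(z)\circ\gamma=\gamma\circ z$
and $\varphi(z)\circ\varphi=\varphi\circ z$ make $H=\bigoplus_iH_i$ a Wach
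module of rank one. Put $J=\{i:\deg_iM=0\}$. Then $\deg_iH=-r_i$ for $i\in J$
and $\deg_iH=r_i$ for $i\notin J$. Define lattices $H\subset Y\subset X$ in
$H[1/q]$ by
\[
(X_i,Y_i)=
\begin{cases}
(q^{-r_i}H_i,\ q^{1-r_i}H_i)&\text{if }i\in J,\\
(H_i,\ H_i)&\text{if }i\notin J.
\end{cases}
\]

Any extension of $M'$ by $M$ splits as an $R$-module. Semilinear maps on
$M\oplus M'$ that induce the given ones on the submodule $M$ and the quotient
$M'$, with $\varphi$ integral and $\gamma$ trivial modulo $t$, are exactly
those of the form
\begin{equation}\label{eq:extension}
\begin{split}
\varphi(m,m')&=\bigl(\varphi m+x(\varphi m'),\ \varphi m'\bigr),\\
\gamma(m,m')&=\bigl(\gamma m+ut\,z(\gamma m'),\ \gamma m'\bigr)
\end{split}
\end{equation}
with $x\in X$ and $z\in H$. Indeed $X_i=q^{-\deg_iM'}H_i$ is the set of
linear maps taking $\varphi(M'_{i-1})$ into $M_i$. The first coordinates of
$\gamma\varphi(0,m')$ and $\varphi\gamma(0,m')$ are the values at
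$\varphi\gamma m'$ of $\gamma(x)+utz$ and $x+\varphi(utz)$ respectively.
Dividing their difference by $ut$, we see that \eqref{eq:extension} defines a
Wach module if and only if
\[
\partial(x,z):=\nabla x+z-\Phi z
\]
vanishes.

\begin{lem}\label{lem:target}
We have $\Phi(H)\subset Y$ and $\nabla(X)\subset Y$. Hence $\partial$ is an
$\cO$-linear map $X\oplus H\to Y$.
\end{lem}

\begin{proof}
First, $\Phi(H_{i-1})\subset q^{p-1+\deg_iH}H_i\subset Y_i$. If $i\notin J$,
then $\nabla$ preserves $X_i=H_i=Y_i$. If $i\in J$, then $X_i=R\varphi(e)$
for a generator $e$ of $H_{i-1}$, and for $b\in R$ equations
\eqref{eq:leibniz} and \eqref{eq:commute} give
\[
\nabla(b\varphi(e))=\nabla(b)\varphi(e)+\gamma(b)\Phi(\nabla e)\in qX_i=Y_i.
\qedhere
\]
\end{proof}

The same discussion applies over $\Rbar$. The lattices
$\Xbar,\Ybar\subset\Hbar[1/t]$ are identified with $X/\varpi X$ and
$Y/\varpi Y$, and the effective extensions of $\Mbar'$ by $\Mbar$ are given
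by the kernel of the reduction
$\overline\partial\colon\Xbar\oplus\Hbar\to\Ybar$ of $\partial$.

\subsection{Lifting extensions}

\begin{lem}\label{lem:surjective}
Under the hypotheses of Proposition~\ref{prop:lift}, the map
$\partial\colon X\oplus H\to Y$ is surjective.
\end{lem}

\begin{proof}
The source and target are $\varpi$-adically complete and separated, so it is
enough to show that the image $I=\nabla\Xbar+(1-\Phi)\Hbar$ of
$\overline\partial$ is all of $\Ybar$.

Since $\deg_iH\ge-p$ and $p\ge3$, for $m\ge1$ we have
$\Phi(t^m\Hbar)\subset t^{pm-1}\Hbar\subset t^{m+1}\Hbar$. So $1-\Phi$ is
invertible on $t\Hbar$, and
\begin{equation}\label{eq:step1}
t\Hbar\subset I.
\end{equation}
If $i\in J$, Lemma~\ref{lem:eigenvalue} shows that the eigenvalues of
$\nabla$ on the finite-dimensional space $\Ybar_i/\Hbar_i$ are
$1,\dots,r_i-1$, which are nonzero in $k_E$. If $i\notin J$ this space is
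zero. Thus for all $i$,
\begin{equation}\label{eq:step2}
\Ybar_i\subset I+\Hbar_i.
\end{equation}

Call $i$ \emph{good} if $\Hbar_i\subset I$; it remains to see that every
index is good. For $z\in\Hbar_{i-1}$ we have $z\equiv\Phi z\pmod I$ and
$\Phi z\in\Ybar_i$. So by \eqref{eq:step2}, if $i$ is good then $i-1$ is
good, and we need only find one good index. By hypothesis there is an $i$
with $r_i<p$ or $i\notin J$. If $r_i<p$, then $\nabla$ acts on
$\Hbar_i/t\Hbar_i$ by $\pm r_i\ne0$, and $i$ is good by \eqref{eq:step1}. If
$i\notin J$, then $\Phi(\Hbar_{i-1})\subset t\Hbar_i\subset I$, and $i-1$ is
good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
The given extension comes from an element of $\ker\overline\partial$. Lift
this element to $\xi\in X\oplus H$. Then $\partial\xi\in\varpi Y$, so by
Lemma~\ref{lem:surjective} we have $\partial\xi=\varpi\,\partial\xi'$ for
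some $\xi'\in X\oplus H$. The element $\xi-\varpi\xi'$ of $\ker\partial$
defines the required lift through \eqref{eq:extension}.
\end{proof}

\section{The reducible case}\label{sec:reducible}

We can now prove Theorem~\ref{ithm:local}, which by Definition~\ref{defn:W}
is Theorem~\ref{thm:local} for reducible $\rhobar$.

\begin{thm}\label{thm:reducible}
Let $\rho\colon G_K\to\GL_2(\Zpbar)$ be crystalline, with
$\HT_{\kappa_i}(\rho)=\{b_i,b_i-r_i\}$ and $1\le r_i\le p$ for all $i$. If
$\rhobar$ is reducible, then it has an upper triangular crystalline lift with
these labeled Hodge--Tate weights.
\end{thm}

The case left out of Proposition~\ref{prop:lift} is covered by the next
lemma. The method is that of \cite[Lem.~6.1.6]{BLGG12} and
\cite[Lem.~9.4]{GLS14}, and we give the proof in full.

\begin{lem}\label{lem:ordinary}
Assume that $\varpi^2\mid p$. Let $\overline\mu\colon G_K\to k_E^\times$ be
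unramified, and let $c\in H^1(G_K,k_E(\overline\varepsilon\,\overline\mu))$.
Then $\overline\mu$ has an unramified lift $\mu$ such that $c$ lifts to
$H^1(G_K,\cO(\varepsilon^p\mu))$. Every extension of $1$ by
$\varepsilon^p\mu$ is crystalline.
\end{lem}

\begin{proof}
Put $V=E(\varepsilon^p\mu)$. Both $H^0(G_K,V)$ and $H^2(G_K,V)$ vanish, so
$H^1(G_K,V)$ has dimension $f$ by the Euler characteristic formula. Its
subspace of crystalline classes has dimension
$\dim D_{\mathrm{dR}}(V)/\Fil^0+\dim H^0(G_K,V)=f$ by
\cite[Cor.~3.8.4]{BK}. This proves the last assertion.

Put $\theta=\varepsilon^{p-1}\mu$, so that $\overline\theta=\overline\mu$.
The obstruction to lifting $c$ lies in $H^2(G_K,\cO(\varepsilon\theta))$,
which is Tate dual to $H^0(G_K,(E/\cO)(\theta^{-1}))$. If
$\overline\mu\ne1$ this group is zero, and any $\mu$ will do.

Suppose that $\overline\mu=1$. Write $\theta=1+\lambda\alpha$, with
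$\lambda\in\varpi\cO$ and $\alpha\colon G_K\to\cO$ a function whose reduction
$\overline\alpha$ is nonzero; then $\overline\alpha\in H^1(G_K,k_E)$. The
group $H^0$ above is generated by $\lambda^{-1}$, and the connecting map of
\[
0\to k_E\to(E/\cO)(\theta^{-1})\xrightarrow{\ \varpi\ }
(E/\cO)(\theta^{-1})\to0
\]
sends $\lambda^{-1}$ to $-\overline\alpha$. This connecting map is dual to
the obstruction map, so $c$ lifts if and only if $c\cup\overline\alpha=0$ in
$H^2(G_K,k_E(\overline\varepsilon))=k_E$.

Let $\nu\colon G_K\to k_E$ be the unramified homomorphism with
$\nu(\Frob)=1$. If $c\cup\nu=0$, take $\mu(\Frob)=1+\varpi$ and
$\lambda=\varpi$. As $\varepsilon^{p-1}\equiv1\pmod{\varpi^2}$, we get
$\overline\alpha=\nu$, and $c$ lifts. If $c\cup\nu\ne0$, let $\beta$ be the
reduction of $(\varepsilon^{p-1}-1)/p$, a homomorphism which is ramified
because $\varepsilon(I_K)=\Zp^\times$. Choose $y\in\cO$ with
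$c\cup(\beta+\overline y\nu)=0$, and take $\mu(\Frob)=1+py$ and $\lambda=p$.
Then $\overline\alpha=\beta+\overline y\nu\ne0$, and again $c$ lifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reducible}]
After twisting by a crystalline character, we may assume that every $b_i$ is
$0$. Take $E$ so large that $\rho$ is defined over $\cO$, that $\rhobar$ is
reducible over $k_E$, and that $\varpi^2\mid p$. By
Corollary~\ref{cor:dictionary}, $\rho\simeq T(N)$ for an effective Wach
module $N$, and there is an exact sequence
$0\to\Mbar\to\Nbar\to\Mbar'\to0$ with $\Mbar,\Mbar'$ effective of rank one.
Lift these to $M$ and $M'$ by Lemma~\ref{lem:liftrankone}.
Proposition~\ref{prop:degrees} gives $\{\deg_iM,\deg_iM'\}=\{0,r_i\}$. So by
Corollary~\ref{cor:dictionary}(2), the crystalline characters $\psi=T(M)$ and
$\psi'=T(M')$ together have the same labeled Hodge--Tate weights as $\rho$.

If $(\deg_iM,\deg_iM')\ne(0,p)$ for some $i$, then
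Proposition~\ref{prop:lift} lifts $\Nbar$ to an effective extension
$\widetilde N$ of $M'$ by $M$. The representation $T(\widetilde N)$ is a
crystalline extension of $\psi'$ by $\psi$ with reduction
$T(\Nbar)\simeq\rhobar$, as required.

Otherwise all the weights of $\psi$ are $0$ and all those of $\psi'$ are
$-p$. By \eqref{eq:characters}, $\rhobar\otimes(\overline{\psi'})^{-1}$ is
then an extension of $1$ by an unramified twist of $\overline\varepsilon$.
Lift it by Lemma~\ref{lem:ordinary}, and twist the result by $\psi'$.
\end{proof}

\section{The irreducible case}\label{sec:irreducible}

Following \cite[\S10]{GLS14}, we restrict to $G_{K_2}$. A divisibility
argument replaces the combinatorial classification used there.

\begin{thm}\label{thm:irreducible}
Let $a$ be a Serre weight, and let $\rho\colon G_K\to\GL_2(\Zpbar)$ be
crystalline of Hodge type $a$. If $\rhobar$ is irreducible, then
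$a\in\Wconj(\rhobar)$.
\end{thm}

\begin{proof}
Being irreducible, $\rhobar$ is induced from a character of $G_{K_2}$, and
$\rhobar|_{I_K}\simeq\chi\oplus\chi^{p^f}$ with $\chi\ne\chi^{p^f}$. Label
the embeddings of $k_2$ as $\sigma_i$ ($i\in\Z/2f\Z$) with
$\sigma_{i+1}^p=\sigma_i$. Put $\omega_i=\omega_{\sigma_i}$, a character of
order $p^{2f}-1$, and put $b_i=a_{\sigma_i|_k,1}+1$ and
$b'_i=a_{\sigma_i|_k,2}$. Theorem~\ref{thm:reducible} for $\rho|_{G_{K_2}}$
and \eqref{eq:characters} give integers $h_i\in\{b_i,b'_i\}$ with
\[
\chi=\prod_{i=1}^{2f}\omega_i^{h_i},\qquad\text{and hence}\qquad
\chi^{p^f}=\prod_{i=1}^{2f}\omega_i^{h_{i+f}}.
\]
As these characters differ, we can shift the labels so that $h_f\ne h_{2f}$.

Set $x_i=h_i+h_{i+f}-b_i-b'_i$, so that $x_{i+f}=x_i$, $|x_i|\le p$ and
$x_f=0$. Let $S=\sum_{i=1}^fp^{f-i}x_i$. Applying \eqref{eq:characters} to
$\det\rho|_{G_{K_2}}$ gives
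\[
1=\prod_{i=1}^{2f}\omega_i^{x_i}=\omega_f^{(1+p^f)S},
\]
so $p^f-1$ divides $S$. Since $x_f=0$, so does $p$. But
$|S|\le p(p^f-1)/(p-1)<p(p^f-1)$, and therefore $S=0$.

It follows that $\prod_{i=1}^f\omega_i^{x_i}=\omega_f^S=1$. So $\chi$ is
unchanged if, for $1\le i\le f$, we replace $h_i$ by
$h_i-x_i=b_i+b'_i-h_{i+f}$. After this replacement
$\{h_i,h_{i+f}\}=\{b_i,b'_i\}$ for every $i$. The set
$J=\{\sigma_i:h_i=b_i\}$ is then balanced, and $\chi$ has the form required
by Definition~\ref{defn:W}.
\end{proof}

\end{document}
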